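\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=3truecm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rnd}{(\R^d)^N}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title[From densities back to wave-functions]{From single particle densities back to wave-functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorems of Bindini and De Pascale on the openness of the map from wave-functions to single particle densities. The same argument applies to real-valued wave-functions of fermions and of particles with spin.
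\end{abstract}

\maketitle

\section{Introduction}

The state of $N$ identical quantum particles in $\R^d$, each with $q$ spin states, is a function $\psi \in H^1((\R^d \times \Z_q)^N;\C)$ of unit $L^2$ norm. Its arguments are the pairs $(x_j,s_j)$ of position and spin. Under permutations of these pairs, $\psi$ is symmetric for bosons and antisymmetric for fermions. We call $\mathcal{S}$ and $\mathcal{A}$ the two resulting classes of wave-functions.

Write the positions as $X = (x_1,\dotsc,x_N) = (x,Y)$, with $x = x_1$ and $Y = (x_2,\dotsc,x_N)$. The single particle density of $\psi$ is
\[
\rho[\psi](x) = \sum_{s_1,\dotsc,s_N} \int_{(\R^d)^{N-1}} \abs{\psi(x,s_1,x_2,s_2,\dotsc,x_N,s_N)}^2 \, dY,
\]
and we keep this notation for functions which are not normalized. By the work of Lieb \cite{lieb}, the map $\psi \mapsto \rho[\psi]$ sends each of $\mathcal{S}$ and $\mathcal{A}$ onto
\[
\mathcal{R} = \Big\{ \rho \geq 0 \ \Big| \ \sqrt{\rho} \in H^1(\R^d), \ \int \rho = 1 \Big\},
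\]
and it is continuous if densities are compared through the $H^1$ distance of their square roots. Lieb asked whether it is also open \cite[Question 2]{lieb}: is every small perturbation of $\rho[\psi]$ the density of a small perturbation of $\psi$?

Bindini and De Pascale \cite[Theorems 1.1 and 1.2]{bdp} obtained the following two results for spinless bosons, and our purpose is to prove them in a simpler way.

\begin{thm} \label{thm-positive}
Let $q = 1$, $\psi \in \mathcal{S}$ and $\rho_n \in \mathcal{R}$, with $\sqrt{\rho_n} \to \sqrt{\rho[\psi]}$ in $H^1(\R^d)$. If $\psi \geq 0$, then $\psi$ is the limit in $H^1(\rnd)$ of non-negative functions $\psi_n \in \mathcal{S}$ with $\rho[\psi_n] = \rho_n$.
\end{thm}

\begin{thm} \label{thm-real}
Let $q = 1$, $\psi \in \mathcal{S}$ and $\rho_n \in \mathcal{R}$, with $\sqrt{\rho_n} \to \sqrt{\rho[\psi]}$ in $H^1(\R^d)$. If $\psi$ is real-valued, then $\psi$ is the limit in $H^1(\rnd)$ of complex-valued functions $\psi_n \in \mathcal{S}$ with $\rho[\psi_n] = \rho_n$.
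\end{thm}

The proof in \cite{bdp}, the only one we know of, has three stages. An infinite iteration gives an $L^2$ approximation of $\abs{\psi}$ with the correct density. The smoothing operators of \cite{bindini}, through two continuity theorems and a diagonal argument, improve the convergence to $H^1$. The sign of $\psi$ is then recovered from a density theorem in weighted Sobolev spaces \cite{cf}. We replace the three stages by one formula,
\begin{equation} \label{formula}
\psi_n(X) = \sqrt{1-\eps_n} \; \psi(X) \prod_{j=1}^N f_n(x_j) \; + \; i \, m_n^{\frac{1-N}{2}} \prod_{j=1}^N \sqrt{r_n(x_j)}.
\end{equation}
The factor $f_n$ is a regularized version of $\min\{1,\sqrt{\rho_n/\rho[\psi]}\}$, and it brings the density of the first term below $\rho_n$. The density still missing is $r_n$, of mass $m_n$, and the second term supplies it. A small margin $\eps_n$ keeps $\sqrt{r_n}$ in $H^1$, so that no smoothing is needed. Since one term is real and the other imaginary, their densities add up, whatever the sign of $\psi$.

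Changing only the second term, we also obtain an extension which is not contained in \cite{bdp}.

\begin{thm} \label{thm-spin}
Theorem \ref{thm-real} holds for every $q \geq 1$, and it also holds with $\mathcal{A}$ in place of $\mathcal{S}$.
\end{thm}

Lieb's question for a general complex-valued $\psi$ is not addressed here.

The scheme of lowering the marginals and then completing them with a product is not new. It is used at the $L^2$ level in \cite[Section 2]{bdp}, which is the source of our product term. For discrete transport plans, scaling by truncated ratios of marginals and adding a rank-one term is the rounding algorithm of Altschuler, Weed and Rigollet \cite[Algorithm 2]{awr}, extended to many marginals in \cite{lhcj}. The same truncated ratios occur in the work of Cotar, Friesecke and Kl\"uppelberg \cite[Section 2.1]{cfk}, whose ``strong positivization'' protects the Sobolev regularity of a square root much as our margin does. What we add is the observation that this scheme, with a margin, already converges in $H^1$, together with the use of the imaginary part for the correction.

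\subsection*{Outline of the paper}

Section \ref{sec-lower} deals with the first term of \eqref{formula}. In Section \ref{sec-remainder} we estimate the remainder $r_n$ and prove Theorems \ref{thm-positive} and \ref{thm-real}. These two sections use only the basic calculus of Sobolev functions. Section \ref{sec-spin} is needed only for Theorem \ref{thm-spin}.

\section{Construction of wave-functions with smaller density} \label{sec-lower}

In this section and the next, $\psi$ and $\rho_n$ are as in Theorem \ref{thm-real}. We put $u = \sqrt{\rho[\psi]}$ and $u_n = \sqrt{\rho_n}$, and $\norm{\cdot}$ is the $L^2$ norm.

Besides the product and chain rules, we use that a function $h \in H^1$, real or complex, satisfies $\abs{\nabla \abs{h}} \leq \abs{\nabla h}$, and that $\nabla h = 0$ a.e.\ on $\{h = 0\}$; see \cite[Chapters 6 and 7]{ll}. If $\varphi \in H^1(\rnd)$ is real-valued, then $\varphi^2 \in W^{1,1}$, so Fubini's theorem gives $\rho[\varphi] \in W^{1,1}(\R^d)$ and
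\begin{equation} \label{gradient}
\nabla \rho[\varphi] = 2 \int \varphi \, \nabla_x \varphi \, dY.
\end{equation}
Finally, for measurable functions $0 \leq a_n \leq 1$,
\begin{equation} \label{dominated}
h_n \to h \text{ in } L^2 \ \text{ and } \ a_n \to 1 \text{ a.e.\ on } \{h \neq 0\} \quad \Longrightarrow \quad a_n h_n \to h \text{ in } L^2,
\end{equation}
by dominated convergence, since $\norm{a_n h_n - h} \leq \norm{h_n - h} + \norm{(1-a_n)h}$.

The goal of the section is the following

\begin{prop} \label{prop-lower}
There are real-valued symmetric functions $\varphi_n \in H^1(\rnd)$ such that
\begin{enumerate}[(i)]
\item $\rho[\varphi_n] \leq \rho_n$;
\item $\varphi_n \to \psi$ in $H^1(\rnd)$;
\item $\nabla \rho[\varphi_n] = 2 u_n V_n$, where $V_n \to \nabla u$ in $L^2(\R^d;\R^d)$.
\end{enumerate}
\end{prop}

\begin{proof}
Define
\[
w_n = u + \abs{u_n - u} + \frac1n, \qquad f_n = \frac{u_n}{w_n}, \qquad g_n = \frac{u}{w_n}.
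\]
Then $0 \leq f_n, g_n \leq 1$ and $u f_n = u_n g_n$. Moreover $f_n \in H^1(\R^d)$, because $w_n \geq 1/n$, and $\nabla w_n \to \nabla u$ in $L^2$. We take
\[
\varphi_n = F_n \psi, \qquad F_n(X) = \prod_{j=1}^N f_n(x_j).
\]

(i) Since $F_n(X) \leq f_n(x)$, we have $\rho[\varphi_n] \leq f_n^2 u^2 = g_n^2 u_n^2 \leq \rho_n$.

The limits in (ii) and (iii) concern explicitly defined sequences, so it is enough to verify them along a further subsequence of any given subsequence. We may therefore assume that $u_n \to u$ a.e. Then $f_n, g_n \to 1$ a.e.\ on $\{u > 0\}$, and $F_n \to 1$ a.e.\ on $\Omega = \{u > 0\}^N$. Every marginal of $\psi^2$ equals $u^2$, so $\psi$, and with it $\nabla \psi$, vanishes a.e.\ outside $\Omega$.

(ii) We have $\nabla \varphi_n = F_n \nabla \psi + \psi \nabla F_n$. By \eqref{dominated}, $F_n \psi \to \psi$ and $F_n \nabla \psi \to \nabla \psi$ in $L^2$. For the remaining term, the quotient rule gives $u \nabla f_n = g_n (\nabla u_n - f_n \nabla w_n)$, whence
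\[
\norm{\psi \nabla F_n}^2 \leq \sum_{j=1}^N \int \psi^2 \abs{\nabla f_n(x_j)}^2 \, dX = N \norm{u \nabla f_n}^2 \leq N \norm{\nabla u_n - f_n \nabla w_n}^2.
\]
In particular $\varphi_n \in H^1$. The right-hand side tends to $0$, because $\nabla u_n \to \nabla u$ and, by \eqref{dominated}, also $f_n \nabla w_n \to \nabla u$ in $L^2$.

(iii) Write $\psi(X) = u(x) \omega(X)$, with $\omega = 0$ where $u(x) = 0$, so that $\int \omega^2 \, dY \leq 1$ for a.e.\ $x$. Since $u f_n = u_n g_n$,
\[
\varphi_n = u_n(x) \, \omega \, G_n, \qquad \text{where} \quad G_n(X) = g_n(x) \prod_{j=2}^N f_n(x_j).
\]
Applying \eqref{gradient} to $\varphi_n$ and to $\psi$, we find $\nabla \rho[\varphi_n] = 2 u_n V_n$ with
\[
V_n = \int \omega \, G_n \nabla_x \varphi_n \, dY, \qquad \text{and} \qquad \nabla u = \int \omega \, \nabla_x \psi \, dY;
\]
both sides of the last identity vanish a.e.\ on $\{u = 0\}$. The Cauchy--Schwarz inequality in $Y$ now yields
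\[
\norm{V_n - \nabla u} \leq \norm{G_n \nabla_x \varphi_n - \nabla_x \psi}.
\]
This tends to $0$ by (ii) and \eqref{dominated}, since $0 \leq G_n \leq 1$ and $G_n \to 1$ a.e.\ on $\Omega$.
\end{proof}

\section{Sobolev regularity of the remainder} \label{sec-remainder}

The difference $\rho_n - \rho[\varphi_n]$ is non-negative, but we have no control on the gradient of its square root near its zeros. This is the reason for the margin. By Proposition \ref{prop-lower}(iii), the numbers $\delta_n = \norm{\nabla u_n - V_n}$ tend to $0$. Set
\[
\eps_n = \min\Big\{ 1, \, \delta_n + \frac1n \Big\}, \qquad r_n = \rho_n - (1-\eps_n) \rho[\varphi_n], \qquad m_n = \int r_n.
\]
Then $\eps_n \to 0$ and $\delta_n/\sqrt{\eps_n} \to 0$. Proposition \ref{prop-lower}(i) gives $r_n \geq \eps_n \rho_n$, and in particular $m_n > 0$.

\begin{lemma} \label{lemma-remainder}
The functions $\sqrt{r_n}$ belong to $H^1(\R^d)$ and tend to $0$ in $H^1(\R^d)$.
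\end{lemma}

\begin{proof}
First, $\norm{\sqrt{r_n}}^2 = m_n = 1 - (1-\eps_n)\norm{\varphi_n}^2 \to 0$. Next, $r_n \in W^{1,1}(\R^d)$ and $\nabla r_n = 2 u_n (\nabla u_n - V_n + \eps_n V_n)$. Since $u_n \leq \sqrt{r_n/\eps_n}$, for every $\tau > 0$ we have
\[
\abs{\nabla \sqrt{r_n + \tau}} = \frac{\abs{\nabla r_n}}{2\sqrt{r_n + \tau}} \leq \frac{\abs{\nabla u_n - V_n}}{\sqrt{\eps_n}} + \sqrt{\eps_n} \, \abs{V_n}.
\]
Letting $\tau \to 0$, we conclude that $\sqrt{r_n} \in H^1(\R^d)$ and
\[
\norm{\nabla \sqrt{r_n}} \leq \frac{\delta_n}{\sqrt{\eps_n}} + \sqrt{\eps_n} \, \norm{V_n} \longrightarrow 0. \qedhere
\]
\end{proof}

Both theorems follow at once.

\begin{proof}[Proof of Theorem \ref{thm-real}]
The function $\chi_n(X) = m_n^{(1-N)/2} \prod_{j=1}^N \sqrt{r_n(x_j)}$ is real-valued and symmetric. By Fubini's theorem and Lemma \ref{lemma-remainder},
\begin{equation} \label{filler}
\rho[\chi_n] = r_n, \qquad \norm{\chi_n}_{H^1}^2 = m_n + N \norm{\nabla \sqrt{r_n}}^2 \longrightarrow 0.
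\end{equation}
Hence $\psi_n = \sqrt{1-\eps_n} \, \varphi_n + i \chi_n$, which is the function \eqref{formula}, is symmetric and converges to $\psi$ in $H^1$. As $\varphi_n$ and $\chi_n$ are real, $\abs{\psi_n}^2 = (1-\eps_n)\varphi_n^2 + \chi_n^2$, and so
\[
\rho[\psi_n] = (1-\eps_n)\rho[\varphi_n] + r_n = \rho_n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-positive}]
Let $\psi_n$ be given by Theorem \ref{thm-real}. The functions $\abs{\psi_n}$ are symmetric and non-negative, and have density $\rho_n$. They converge to $\abs{\psi} = \psi$ in $L^2$, and their $H^1$ norms are at most $\norm{\psi_n}_{H^1}$, which tends to $\norm{\psi}_{H^1}$. Thus $\abs{\psi_n} \to \psi$ weakly in $H^1$, and the bound on the norms makes the convergence strong.
\end{proof}

\section{Approximation with spin and antisymmetry} \label{sec-spin}

For fermions we need a real antisymmetric substitute for the product $\chi_n$. It is provided by the Slater determinant of Harriman \cite{harriman} and Lieb \cite{lieb}, written with sines and cosines instead of complex exponentials.

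\begin{lemma} \label{lemma-slater}
Let $r \geq 0$ with $\sqrt{r} \in H^1(\R^d)$ and $\int r > 0$. There is a real-valued antisymmetric $\chi \in H^1(\rnd)$ with $\rho[\chi] = r$ and $\norm{\nabla \chi}^2 \leq (N + \pi^2 N^3) \norm{\nabla \sqrt{r}}^2$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $\int r = 1$. Write $x = (t,x') \in \R \times \R^{d-1}$, and let $p(t) = \int r(t,x') \, dx'$ and $P(t) = \int_{-\infty}^t p$. Then $p \in W^{1,1}(\R)$ and
\[
\norm{p}_{L^\infty} \leq \frac12 \int \abs{p'} \leq \int \sqrt{r} \, \abs{\nabla \sqrt{r}} \leq \norm{\nabla \sqrt{r}}.
\]
Let $e_1,\dotsc,e_N$ be the functions $\sqrt2 \cos(2\pi l \theta)$ and $\sqrt2 \sin(2\pi l \theta)$ for integers $1 \leq l \leq N/2$, together with the constant $1$ if $N$ is odd. They are orthonormal in $L^2(0,1)$ and satisfy
\[
\sum_k e_k^2 = N, \qquad \sum_k e_k e_k' = 0, \qquad \sum_k (e_k')^2 \leq \pi^2 N^3.
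\]
The substitution $\theta = P(t)$ shows that the functions $v_k(x) = \sqrt{r(x)} \, e_k(P(t))$ are orthonormal in $L^2(\R^d)$. Therefore $\chi = (N!)^{-1/2} \det(v_k(x_j))$ has density $\frac1N \sum_k v_k^2 = r$, and
\[
\norm{\nabla \chi}^2 = \sum_k \norm{\nabla v_k}^2 = N \norm{\nabla \sqrt{r}}^2 + \int r \, p^2 \sum_k e_k'(P)^2 \, dx \leq (N + \pi^2 N^3) \norm{\nabla \sqrt{r}}^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-spin}]
Let every integral in $X$ or in $Y$ include the sum over $s_1,\dotsc,s_N$. The estimates in Proposition \ref{prop-lower} and Lemma \ref{lemma-remainder} are then unchanged, because they use the symmetry of $\psi^2$ and not that of $\psi$. Since $F_n$ is a symmetric function of the positions, $\varphi_n = F_n \psi$ has the same symmetry as $\psi$.

Let $\chi_n$ vanish unless all the spins equal $0$. On that spin configuration, let it be the product in \eqref{filler} for bosons, and the function given by Lemma \ref{lemma-slater} with $r = r_n$ for fermions. In both cases $\chi_n$ is real-valued, has the same symmetry as $\psi$ and density $r_n$, and tends to $0$ in $H^1$ by Lemma \ref{lemma-remainder}. As before, $\psi_n = \sqrt{1-\eps_n} \, \varphi_n + i \chi_n$ has density $\rho_n$ and converges to $\psi$ in $H^1$.
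\end{proof}

\end{document}
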